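\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Dgm}[1]{\mathrm{Dgm}(#1)}
\newcommand{\dbl}{d_B^{\mathrm{log}}}

\title{A Short Proof of the Sparse Weighted Rips Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Buchet, Chazal, Oudot and Sheehy proved that intersecting a weighted Rips filtration with the unweighted sparse Rips filtration changes its persistence diagram very little.
This theorem is what makes their approximation of the distance to a measure efficient.
Its proof tracks a family of projections onto nets through a long chain of contiguous simplicial maps.

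We give a proof that constructs no simplicial map and uses no induction.
The sparse weighted Rips complex is the nerve of products of cones and cubes.
Lengthening the cones gives a space that retracts onto the union of the cubes along two line segments, and the two spaces are interleaved by inclusion.
The filtration and the hypotheses are unchanged, and the approximation factor is slightly better.

\section{Introduction}

The distance to a measure~\cite{CCM} is a substitute for the distance to a point cloud that tolerates outliers.
To compute its persistent homology, Buchet, Chazal, Oudot and Sheehy~\cite{BCOS} approximate it by a power distance and pass to a weighted Rips filtration $\{R_\alpha\}$.
They then keep only the simplices that also belong to Sheehy's sparse Rips filtration $\{S_\alpha\}$~\cite{Sheehy}, which has linear size in doubling metrics and ignores the weights.
Their main theorem~\cite[Theorem~6.1]{BCOS} says that, for $t$-Lipschitz weights and sparsity parameter $\e$, the diagrams of $\{R_\alpha\}$ and $\{R_\alpha\cap S_\alpha\}$ agree up to a factor
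\[
  \frac{1+\sqrt{1+t^2}\,\e}{1-\e}.
\]
The proof takes ten lemmas on perturbed distances, projections and contiguity, and two more from earlier sections.

For unweighted points there is a simpler argument, due to Cavanna, Jahanseir and Sheehy~\cite{CJS}, and it is the closest earlier work.
They embed the points in $\ell_\infty$, add the scale as an extra coordinate, and observe that $S_\alpha$ is the nerve of a family of truncated cones.
Alonso~\cite{Alonso} uses such cones for the multicover bifiltration.
Neither result covers $R_\alpha\cap S_\alpha$, since an approximation guarantee need not survive intersection with another filtration.
Blaser and Brun~\cite{BB1,BB2} sparsify general Dowker nerves, but they obtain different complexes, which depend on the dissimilarity and hence on the weights.
We know of no proof of the weighted theorem other than the original one.

\paragraph{Contributions:}
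\begin{enumerate}
  \item \textbf{A proof of the sparse weighted Rips theorem by inclusions of spaces.}
  It consists of three short lemmas and two elementary metric facts.
  The only results it quotes are the Nerve Theorem for convex sets and the stability of persistence diagrams.
  \item \textbf{A smaller approximation factor.}
  We obtain $1+\sqrt{1+t^2}\,\e/(1-\e)$, which is less than the factor above by $\e/(1-\e)$.
\end{enumerate}

\paragraph{Overview of the paper}
Section~\ref{sBack} states the two quoted theorems.
In Section~\ref{sWRips} we write $R_\alpha$ as the nerve of a family of cubes with union $V_\alpha$.
Section~\ref{sSparse} contains the proof.
The embedding, the cones, and the way a net point covers the top of a cone are taken from~\cite{CJS}.
We add two steps.
First, we put the cones and the cubes in \emph{separate} copies of $\ell_\infty$.
The nerve of their products is then exactly $T_\alpha=S_\alpha\cap R_\alpha$; call the union of these products $W_\alpha$.
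Second, we stop truncating the cones, which gives a larger space $Z_\alpha$ that deformation retracts onto a diagonal copy of $V_\alpha$.
The whole argument is
\[
  T_\alpha\simeq W_\alpha,\qquad
  W_\alpha\subseteq Z_\alpha\subseteq W_{\kappa\alpha},\qquad
  Z_\alpha\simeq V_\alpha\simeq R_\alpha .
\]
Section~\ref{sDtm}, which the proof does not need, derives the resulting guarantee for the distance to a measure.

\section{Background}\label{sBack}

Throughout, $P$ is a set of $n\ge1$ points in a metric space $(\X,d)$.
Filtrations are indexed by $\alpha>0$, and homology has coefficients in a field.

\paragraph{Filtration interleaving\\}
The \emph{persistence module} of a filtration $F=\{F_\alpha\}$ consists of the spaces $H_*(F_\alpha)$ and the maps induced by inclusion.
It is \emph{q-tame} if, in each degree, these maps have finite rank between distinct indices, and it then has a persistence diagram $\Dgm F$.
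We write $\dbl$ for the bottleneck distance after taking logarithms of both coordinates.

For $b,c\ge1$, we call $F$ and $G$ \emph{$(b,c)$-interleaved} if there are morphisms of modules $H_*(F_\alpha)\to H_*(G_{b\alpha})$ and $H_*(G_\alpha)\to H_*(F_{c\alpha})$ whose two composites are the maps induced by inclusion.
This holds in particular if $F_\alpha\subseteq G_{b\alpha}$ and $G_\alpha\subseteq F_{c\alpha}$ for all $\alpha$.
On a logarithmic scale, the stability theorem reads as follows.

\begin{theorem}[Stability~\cite{CCGGO,CDGO}]\label{tStab}
If $F$ and $G$ are q-tame and $(b,c)$-interleaved, then $\dbl(\Dgm F,\Dgm G)\le\ln\max\{b,c\}$.
\end{theorem}

\paragraph{Nerves\\}
The \emph{nerve} of a family of sets $(A_p)_{p\in P}$ is the complex of nonempty $\sigma\subseteq P$ with $\bigcap_{p\in\sigma}A_p\ne\emptyset$.

\begin{theorem}[Functorial Nerve Theorem~\cite{BKRR,CO}]\label{tNerve}
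Let $(A_p(\alpha))_{p\in P}$ be a finite family of closed convex subsets of $\R^N$, each increasing with $\alpha$.
Then the filtration of unions and the filtration of nerves have isomorphic persistence modules.
The same holds for open subsets of a metric space whose nonempty intersections are all contractible.
\end{theorem}

The convex case is in~\cite[Section~3]{BKRR}. The open case is used only in Section~\ref{sDtm}.

\paragraph{The max norm\\}
Let $\norm\cdot$ be the max norm on $\R^n$.
By the triangle inequality, $p\mapsto(d(p,q))_{q\in P}$ embeds $P$ isometrically in $(\R^n,\norm\cdot)$, and we identify $P$ with its image.
Closed balls in this norm are cubes.
Finitely many intervals that meet pairwise have a common point.
Applying this to each coordinate gives, for any nonempty $\sigma\subseteq P$ and radii $r_p\ge0$,
\begin{equation}\label{eCubes}
  \exists x\in\R^n\ \forall p\in\sigma:\ \norm{x-p}\le r_p
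  \quad\Longleftrightarrow\quad
  \forall p,q\in\sigma:\ d(p,q)\le r_p+r_q .
\end{equation}

\section{The Weighted Rips Filtration}\label{sWRips}

Fix a $t$-Lipschitz function $w:P\to\R$.
For $\alpha\ge|w_p|$, let $r_p(\alpha)=\sqrt{\alpha^2-w_p^2}$.

\begin{definition}
The \emph{weighted Rips complex} $R_\alpha$ consists of the nonempty $\sigma\subseteq P$ such that $|w_p|\le\alpha$ and $d(p,q)\le r_p(\alpha)+r_q(\alpha)$ for all $p,q\in\sigma$.
\end{definition}

Consider the possibly empty cubes and their union,
\[
  B_p(\alpha)=\{y\in\R^n\mid \norm{y-p}^2+w_p^2\le\alpha^2\},
  \qquad
  V_\alpha=\bigcup_{p\in P}B_p(\alpha).
\]
By~\eqref{eCubes}, $R_\alpha$ is the nerve of $(B_p(\alpha))_{p\in P}$.
The Lipschitz hypothesis is used only through the next inclusion, which is a form of~\cite[Lemma~4.2]{BCOS}; see~\cite{DTM} for other exponents.

\begin{lemma}\label{lCubes}
If $d(p,q)\le\delta$, then $B_p(\alpha)\subseteq B_q(\alpha+\sqrt{1+t^2}\,\delta)$.
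\end{lemma}

\begin{proof}
For $y\in B_p(\alpha)$, the nonnegative vector $(\norm{y-q},|w_q|)\in\R^2$ is coordinatewise at most $(\norm{y-p},|w_p|)+(\delta,t\delta)$.
Its Euclidean length is therefore at most $\alpha+\sqrt{1+t^2}\,\delta$.
\end{proof}

\section{The Sparse Weighted Rips Filtration}\label{sSparse}

Fix $0<\e<1$, and let $\{S_\alpha\}$ be the sparse Rips filtration, recalled in Section~\ref{ssSparse}.
The \emph{sparse weighted Rips filtration} is $T_\alpha=S_\alpha\cap R_\alpha$.

\begin{theorem}\label{tMain}
Let $P$ be a finite subset of a metric space, with $t$-Lipschitz weights, and let
\[
  \kappa=1+\frac{\sqrt{1+t^2}\,\e}{1-\e}.
\]
Then $\{R_\alpha\}$ and $\{T_\alpha\}$ are $(\kappa,1)$-interleaved, and
\[
  \dbl(\Dgm{\{T_\alpha\}},\Dgm{\{R_\alpha\}})\le\ln\kappa<\ln\left(\frac{1+\sqrt{1+t^2}\,\e}{1-\e}\right).
\]
\end{theorem}

\begin{remark}
In~\cite{BCOS}, edges of the weighted Rips complex are defined by a strict inequality.
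That complex $R'_\alpha$ satisfies $R'_\alpha\subseteq R_\alpha\subseteq R'_{\alpha'}$ for all $\alpha'>\alpha$, and the same inclusions hold after intersecting with the sparse filtration.
The diagrams are thus the same under both conventions, and Theorem~\ref{tMain} implies~\cite[Theorem~6.1]{BCOS}.
\end{remark}

\subsection{Sparse Rips complexes}\label{ssSparse}

Order $P$ greedily as $p_1,\dots,p_n$, so that each $p_i$ with $i>1$ is a point of $P$ farthest from $P_{i-1}=\{p_1,\dots,p_{i-1}\}$.
The \emph{insertion radii} are $\lambda_{p_1}=\infty$ and $\lambda_{p_i}=d(p_i,P_{i-1})$.
We need one standard property of this order.

\begin{lemma}\label{lNet}
For every $p\in P$ and $\gamma\ge0$, there is $q\in P$ with $d(p,q)\le\gamma<\lambda_q$.
\end{lemma}

\begin{proof}
Let $q=p_i$ be the first point within distance $\gamma$ of $p$.
Either $i=1$ and $\lambda_q=\infty$, or $\lambda_q\ge d(p,P_{i-1})>\gamma$.
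\end{proof}

Each point has a removal time $\tau_p$ and, at each scale $a\ge0$, a radius $\rho_p(a)$:
\[
  \tau_p=\frac{\lambda_p}{\e(1-\e)},
  \qquad
  \rho_p(a)=
  \begin{cases}
    \min\{a,\lambda_p/\e\} & \text{if } a\le\tau_p,\\
    (1-\e)a & \text{if } a\ge\tau_p.
  \end{cases}
\]
The function $\rho_p$ is nondecreasing, and $\rho_p(a)\ge(1-\e)a$ for all $a$.

\begin{definition}
The complex $Q_a$ consists of the nonempty $\sigma\subseteq P$ such that $a\le\tau_p$ and $d(p,q)\le\rho_p(a)+\rho_q(a)$ for all $p,q\in\sigma$.
The \emph{sparse Rips filtration} is $S_\alpha=\bigcup_{0\le a\le\alpha}Q_a$.
\end{definition}

This is the definition in~\cite[Section~6.1]{BCOS}, where the perturbation is $s_p(a)=a-\rho_p(a)$ and the edge condition is written $d(p,q)+s_p(a)+s_q(a)\le2a$.

\subsection{Products of cones and cubes}

Let $K_p(h)$ be the \emph{cone} of height $h$ swept out by the ball around $p$,
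\[
  K_p(h)=\{(x,a)\in\R^n\times[0,h]\mid\norm{x-p}\le\rho_p(a)\}.
\]
We define two filtrations in $\R^n\times\R\times\R^n$ that differ only in the heights of the cones:
\[
  W_\alpha=\bigcup_{p\in P}K_p(\min\{\alpha,\tau_p\})\times B_p(\alpha),
  \qquad
  Z_\alpha=\bigcup_{p\in P}K_p\Bigl(\frac{\alpha}{1-\e}\Bigr)\times B_p(\alpha).
\]
We call the set indexed by $p$ in either union the \emph{piece of $p$}.
The first filtration models $\{T_\alpha\}$ and the second models $\{R_\alpha\}$.

\begin{lemma}\label{lW}
The pieces of $W_\alpha$ are closed and convex, and their nerve is $T_\alpha$.
\end{lemma}

\begin{proof}
The cone $K_p(\min\{\alpha,\tau_p\})$ is defined by the closed convex conditions $0\le a\le\min\{\alpha,\tau_p\}$, $\norm{x-p}\le a$ and $\norm{x-p}\le\lambda_p/\e$.
So its product with a cube is closed and convex.

The pieces indexed by $\sigma$ meet if and only if their cones meet and their cubes meet.
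By~\eqref{eCubes}, the cones meet at height $a\in[0,\alpha]$ exactly when $\sigma\in Q_a$, so they meet exactly when $\sigma\in S_\alpha$.
The cubes meet exactly when $\sigma\in R_\alpha$.
\end{proof}

\begin{lemma}\label{lZ}
The projection $Z_\alpha\to V_\alpha$, $(x,a,y)\mapsto y$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\beta=\alpha/(1-\e)$.
If $y\in B_p(\alpha)$, then $\norm{y-p}\le\alpha=(1-\e)\beta\le\rho_p(\beta)$, so $(y,\beta,y)$ lies in the piece of $p$.
Hence $y\mapsto(y,\beta,y)$ is a section of the projection.
Move each point of $Z_\alpha$ to this section along the two segments
\[
  (x,a,y)\ \longrightarrow\ (x,\beta,y)\ \longrightarrow\ (y,\beta,y),
\]
taking unit time for each.
This motion is continuous in $(x,a,y)$.
A point that starts in the piece of $p$ stays in it: along the first segment because $\rho_p$ is nondecreasing, and along the second because $x$ and $y$ both lie in the convex ball of radius $\rho_p(\beta)$ around $p$.
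So $Z_\alpha$ deformation retracts onto the section.
\end{proof}

\subsection{The interleaving}

\begin{lemma}\label{lIncl}
For all $\alpha>0$, we have $W_\alpha\subseteq Z_\alpha\subseteq W_{\kappa\alpha}$.
\end{lemma}

\begin{proof}
The first inclusion holds piece by piece.
For the second, let $\beta=\alpha/(1-\e)$, so that $\kappa\alpha=\alpha+\sqrt{1+t^2}\,\e\beta\ge\beta$.
Let $(x,a,y)$ lie in the piece of $p$ in $Z_\alpha$; then $a\le\beta\le\kappa\alpha$.
If $a\le\tau_p$, the point lies in the piece of $p$ in $W_{\kappa\alpha}$.

Otherwise $\rho_p(a)=(1-\e)a$.
By Lemma~\ref{lNet}, there is $q$ with $d(p,q)\le\e a<\lambda_q$.
Then $a\le\tau_q$ and
\[
  \norm{x-q}\le(1-\e)a+\e a=a=\rho_q(a).
\]
Since $d(p,q)\le\e\beta$, Lemma~\ref{lCubes} gives $y\in B_q(\kappa\alpha)$.
So the point lies in the piece of $q$ in $W_{\kappa\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
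By Lemma~\ref{lW} and Theorem~\ref{tNerve}, the persistence modules of $\{T_\alpha\}$ and $\{W_\alpha\}$ are isomorphic.
The projections of Lemma~\ref{lZ} commute with inclusions, so the module of $\{Z_\alpha\}$ is isomorphic to that of $\{V_\alpha\}$, and by Theorem~\ref{tNerve} to that of $\{R_\alpha\}$.
All these modules are q-tame, as $T_\alpha$ and $R_\alpha$ are finite complexes.
Lemma~\ref{lIncl} now gives the $(\kappa,1)$-interleaving, and Theorem~\ref{tStab} gives the bound.
\end{proof}

\section{Approximating the Distance to a Measure}\label{sDtm}

We now return to the space $\X$ and to the application in~\cite{BCOS}.
Let $g$ be the distance to the empirical measure on $P$ with mass parameter $m\in(0,1]$.
Thus $g(x)^2$ is the mean squared distance from $x$ to the nearest fraction $m$ of the mass, that is,
\[
  g(x)=\min_\nu\Bigl(\sum_{p\in P}\nu_p\,d(x,p)^2\Bigr)^{1/2},
\]
where $\nu$ ranges over probability vectors with entries at most $1/(mn)$.
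Clearly $g(x)\ge d(x,P)$, and $g$ is $1$-Lipschitz by Minkowski's inequality.
Take $w=g$ and $t=1$, so that $\kappa=1+\sqrt2\,\e/(1-\e)$.
The associated power distance is
\[
  f(x)=\min_{p\in P}\sqrt{d(x,p)^2+g(p)^2}.
\]
The following bounds are~\cite[Corollary~4.8]{BCOS}. They follow directly from the two properties of $g$ above.

\begin{lemma}\label{lPower}
We have $g\le\sqrt2\,f$ and $f\le\sqrt5\,g$.
\end{lemma}

\begin{proof}
For every $p$, we have $g(x)\le d(x,p)+g(p)\le\sqrt2\sqrt{d(x,p)^2+g(p)^2}$.
If $p$ is a point of $P$ nearest to $x$, then $d(x,p)\le g(x)$, hence $g(p)\le2g(x)$ and $f(x)^2\le5g(x)^2$.
\end{proof}

\begin{corollary}
Suppose that finite intersections of open balls in $\X$ are empty or contractible, and that the sublevel filtration of $g$ is q-tame, so that its diagram $\Dgm g$ is defined.
Then
\[
  \dbl(\Dgm g,\Dgm{\{T_\alpha\}})\le\ln\max\{2\sqrt2,\ \sqrt5\,\kappa\}.
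\]
\end{corollary}

\begin{proof}
Fix $\eta>1$.
By Lemma~\ref{lPower}, the filtrations $\{g\le\alpha\}$ and $\{f<\alpha\}$ are $(\sqrt5\,\eta,\sqrt2)$-interleaved.
The set $\{f<\alpha\}$ is the union of the open balls in $\X$ with centers $p$ and radii $r_p(\alpha)$, for $w_p<\alpha$.
By Theorem~\ref{tNerve}, we may replace it by their nerve $C_\alpha$, and $C_\alpha\subseteq R_\alpha$ by the triangle inequality.
As in~\cite[Proposition~5.3]{BCOS}, if $\sigma\in R_\alpha$ and $v\in\sigma$ has the smallest radius, then $d(v,p)\le2r_p(\alpha)<r_p(2\eta\alpha)$ for all $p\in\sigma$.
Hence $R_\alpha\subseteq C_{2\eta\alpha}$, and $\{C_\alpha\}$ and $\{R_\alpha\}$ are $(1,2\eta)$-interleaved.

Composing these two interleavings with that of Theorem~\ref{tMain} multiplies the constants, so $\{g\le\alpha\}$ and $\{T_\alpha\}$ are $(\sqrt5\,\eta\kappa,\,2\sqrt2\,\eta)$-interleaved.
Apply Theorem~\ref{tStab} and let $\eta\to1$.
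\end{proof}

For comparison, combining Theorems~5.7 and~6.1 of~\cite{BCOS} gives the factor $2\sqrt5\,(1+\sqrt2\,\e)/(1-\e)$.

\section{Conclusion}

The weighted Rips filtration and its sparse version have geometric models that are interleaved by inclusion.
In these models the sparsification acts on one factor of a product and the weights act on the other, and a single net point controls both.
This replaces the projections and contiguity arguments of~\cite{BCOS}.
Since the complexes themselves are unchanged, so are their size and the algorithms that build them.

\begin{thebibliography}{99}

\bibitem{Alonso}
\'A.~J. Alonso.
\newblock A sparse multicover bifiltration of linear size.
\newblock In {\em Symposium on Computational Geometry}, 2025. arXiv:2411.06986.

\bibitem{DTM}
H.~Anai, F.~Chazal, M.~Glisse, Y.~Ike, H.~Inakoshi, R.~Tinarrage, and Y.~Umeda.
\newblock {DTM}-based filtrations.
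\newblock In {\em Symposium on Computational Geometry}, 2019. arXiv:1811.04757.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
\newblock A unified view on the functorial nerve theorem and its variations.
\newblock {\em Expositiones Mathematicae}, 41(4), 2023. arXiv:2203.03571.

\bibitem{BB1}
N.~Blaser and M.~Brun.
\newblock Sparse {D}owker nerves.
\newblock arXiv:1802.03655, 2018.

\bibitem{BB2}
N.~Blaser and M.~Brun.
\newblock Sparse filtered nerves.
\newblock arXiv:1810.02149, 2018.

\bibitem{BCOS}
M.~Buchet, F.~Chazal, S.~Y. Oudot, and D.~R. Sheehy.
\newblock Efficient and robust persistent homology for measures.
\newblock {\em Computational Geometry}, 58:70--96, 2016.
\newblock Statement numbers refer to arXiv:1306.0039.

\bibitem{CJS}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
\newblock A geometric perspective on sparse filtrations.
\newblock In {\em Canadian Conference on Computational Geometry}, 2015. arXiv:1506.03797.

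\bibitem{CCGGO}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot.
\newblock Proximity of persistence modules and their diagrams.
\newblock In {\em Symposium on Computational Geometry}, pages 237--246, 2009.

\bibitem{CCM}
F.~Chazal, D.~Cohen-Steiner, and Q.~M\'erigot.
\newblock Geometric inference for probability measures.
\newblock {\em Foundations of Computational Mathematics}, 11(6):733--751, 2011.

\bibitem{CDGO}
F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot.
\newblock {\em The Structure and Stability of Persistence Modules}.
\newblock Springer, 2016. arXiv:1207.3674.

\bibitem{CO}
F.~Chazal and S.~Y. Oudot.
\newblock Towards persistence-based reconstruction in {E}uclidean spaces.
\newblock In {\em Symposium on Computational Geometry}, pages 232--241, 2008.

\bibitem{Sheehy}
D.~R. Sheehy.
\newblock Linear-size approximations to the {V}ietoris--{R}ips filtration.
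\newblock {\em Discrete \& Computational Geometry}, 49(4):778--796, 2013.

\end{thebibliography}

\end{document}
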